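\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\kk}{{}^{\kappa}\kappa}
\newcommand{\dk}{{\mathfrak d}_\kappa}
\newcommand{\dcl}{{\mathfrak d}^{\rm cl}_\kappa}
\newcommand{\ek}{{\mathfrak e}_\kappa}
\newcommand{\eks}{{\mathfrak e}^*_\kappa}
\newcommand{\rk}{{\mathfrak r}_\kappa}
\newcommand{\con}{{\mathfrak c}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\rest}{{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conclusion}[theorem]{Conclusion}

\title{On Problems of Matet, Raghavan and Shelah}
\author{Claude}
\date{Autonomous unpublished manuscript}
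\subjclass{Primary 03E17; Secondary 03E05, 26A15}

\begin{document}
\maketitle

\noindent{\it Abstract.} We answer two questions about the dominating number
$\dk$. In ZFC, it equals the eventually different number at every successor
cardinal, and it is at most the reaping number at every regular uncountable
cardinal.

\setcounter{section}{-1}
\section{Introduction}

Shelah \cite[1.3(2)]{Sh675} (see also Hyttinen \cite{Hy}) showed that at a
successor cardinal $\kappa=\mu^+$ an unbounded family in $\kk$ can be turned
into a family of the same size which agrees cofinally with every function. His
idea is that the area below a function is the union of $\mu$ graphs, so a
function which enters this area $\kappa$ times follows one of the graphs
$\kappa$ times. The dual statement is harder. Different functions follow
different graphs, and the $\mu$ graphs have to be merged into one. Here we show
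how to merge them, and this answers two questions.

In the first section we deal with a question of Matet and Shelah
\cite[\S4]{MtSh}: can the eventually different number $\ek$ be smaller than
$\dk$ when $\kappa$ is a successor? They proved that it cannot if
$2^{<\kappa}=\kappa$ (\cite[4.6]{MtSh}). The general case is listed as open in
the survey of van der Vlugt \cite[\S2]{vdV}. We show (in \ref{main1}) that the
answer is negative, with no assumption on cardinal arithmetic.

The second section is about the reaping number $\rk$. Raghavan and Shelah
\cite{RaSh} proved $\dk\le\rk$ for regular $\kappa>\beth_\omega$ and asked about
the smaller cardinals, $\aleph_1$ in particular. We prove the inequality for all
regular uncountable $\kappa$ (in \ref{reap}). In fact, fewer than $\dk$
unbounded sets can always be split into $\kappa$ pieces simultaneously. In the
last section we use this to merge graphs in full generality. A by-product is one
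half of \cite[Problem 9]{Ci97}.

\medskip
\noindent{\bf Notation:} We use standard set theoretic notation, and we name the
cardinal coefficients as in \cite{Sh675}. In the literature on the higher
Cicho\'n diagram $\ek$ is usually called $\dk(\neq^*)$.

\begin{notation}
\begin{enumerate}
\item Unless stated otherwise, $\kappa$ is a regular uncountable cardinal. So
$[\kappa]^\kappa$ is the family of its unbounded subsets.
\item $\exists^\kappa$ means ``for $\kappa$ many'', and $\forall^\kappa$ means
``with fewer than $\kappa$ exceptions''.
\item A {\em partial function} is a function from a member of $[\kappa]^\kappa$
into $\kappa$.
\item For $Z\subseteq\kappa\times\kappa$ and $i<\kappa$ we put
$Z_i=\{j:(i,j)\in Z\}$.
\item For $g\in\kk$, the club of its closure points is
$C(g)=\{\delta<\kappa:(\forall\gamma<\delta)(g(\gamma)<\delta)\}$. Note that
$0\in C(g)$.
\end{enumerate}
\end{notation}

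\section{Around $\ek$ and $\dk$}

\begin{definition}
\begin{enumerate}
\item The dominating number and the eventually different number are
\begin{align*}
\dk&=\min\{|F|:F\subseteq\kk\ \&\ (\forall g\in\kk)(\exists f\in F)
(\forall^\kappa i)(g(i)\le f(i))\},\\
\ek&=\min\{|F|:F\subseteq\kk\ \&\ (\forall g\in\kk)(\exists f\in F)
(\forall^\kappa i)(g(i)\ne f(i))\}.
\end{align*}
\item Let $g\in\kk$ and let $p$ be a partial function. We say that $g$
{\em escapes} $p$ if $(\exists^\kappa i\in\dom(p))(p(i)<g(i))$, and that $g$
{\em matches} $p$ if $(\exists^\kappa i\in\dom(p))(p(i)=g(i))$.
\end{enumerate}
\end{definition}

\begin{remark}
\label{reform}
It is well known that $\kappa<\ek\le\dk$. So the question of Matet and Shelah
amounts to the following. Suppose that $\kappa$ is a successor, $F\subseteq\kk$
and $|F|<\dk$. Is there one function which matches all members of $F$? Here the
common domain of the functions may be replaced by any set of size $\kappa$.
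\end{remark}

The first lemma is standard.

\begin{lemma}
\label{escape}
If $P$ is a family of fewer than $\dk$ partial functions, then some $g\in\kk$
escapes every member of $P$.
\end{lemma}

\begin{proof}
For $p\in P$ and $i<\kappa$ let $i_p=\min(\dom(p)\setminus i)$. The functions
$i\mapsto p(i_p)$ do not form a dominating family. So there is $g\in\kk$ such
that $(\exists^\kappa i)(p(i_p)<g(i))$ for each $p\in P$. As $\kappa$ is regular,
we may increase $g$ to make it non-decreasing. Then $p(i_p)<g(i)$ implies
$p(i_p)<g(i_p)$.
\end{proof}

Next we isolate the idea of \cite[1.3(2)]{Sh675}.

\begin{proposition}
\label{graphs}
Let $\kappa=\mu^+$ and $h\in\kk$. There are $h_\xi\in\kk$ (for $\xi<\mu$) such
that every partial function escaped by $h$ is matched by some $h_\xi$.
\end{proposition}

\begin{proof}
For each $j<\kappa$ list $h(j)+1$ as $\{h_\xi(j):\xi<\mu\}$, with repetitions if
necessary. If $h$ escapes $p$, then for $\kappa$ many $j$ there is $\xi<\mu$ with
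$p(j)=h_\xi(j)$. Since $\mu<\kappa$, one $\xi$ serves $\kappa$ many $j$.
\end{proof}

To merge the functions $h_\xi$ we have to decide which of them to use at which
point. We do this on $\kappa\times\kappa$, giving each $\xi$ a bounded interval
in every column. Taking bounded pieces of columns by means of an undominated
function goes back to Ketonen \cite{Ke}; we repeat this step $\mu$ times. Call
$Z\subseteq\kappa\times\kappa$ {\em wide} if
$I_Z=\{i<\kappa:|Z_i|=\kappa\}$ has size $\kappa$.

\begin{lemma}
\label{zones}
Let $0<\mu<\kappa$ and let $\mathcal Z$ be a family of fewer than $\dk$ wide
sets. Then there is $c:\kappa\times\kappa\longrightarrow\mu$ such that
$|Z\cap c^{-1}\{\xi\}|=\kappa$ for all $Z\in\mathcal Z$ and $\xi<\mu$.
\end{lemma}

\begin{proof}
By induction on $\xi\le\mu$ we choose $u_\xi\in\kk$ so that $u_\xi(i)$ is
non-decreasing in $\xi$. Let $u_0$ be constantly $0$, and at limit stages take
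pointwise suprema. Given $u_\xi$, use \ref{escape} to find $u_{\xi+1}\ge u_\xi$
which escapes, for every $Z\in\mathcal Z$, the partial function
\[i\mapsto\min(Z_i\setminus u_\xi(i))\qquad(i\in I_Z).\]
Then $Z_i$ meets $[u_\xi(i),u_{\xi+1}(i))$ for $\kappa$ many $i$. For a fixed $i$
these intervals are pairwise disjoint. So we may put $c(i,j)=\xi$ if
$u_\xi(i)\le j<u_{\xi+1}(i)$, and $c(i,j)=0$ if there is no such $\xi<\mu$.
\end{proof}

\begin{theorem}
\label{main1}
If $\kappa$ is a successor cardinal, then $\ek=\dk$.
\end{theorem}

\begin{proof}
Let $\kappa=\mu^+$ and let $F$ be a family of fewer than $\dk$ functions from
$\kappa\times\kappa$ to $\kappa$. By \ref{reform} it is enough to find one
function which agrees with each of them at $\kappa$ many points.

There are at most $|F|\cdot\kappa<\dk$ functions of the form $f(i,\cdot)$ with
$f\in F$ and $i<\kappa$. Let $h$ escape all of them, and let
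$\langle h_\xi:\xi<\mu\rangle$ be given by \ref{graphs}. Fix $f\in F$. For each
$i$ some $h_\xi$ matches $f(i,\cdot)$, so there is $\xi_f<\mu$ which works for
$\kappa$ many $i$. This says that the set
\[Z^f=\{(i,j):f(i,j)=h_{\xi_f}(j)\}\]
is wide. Apply \ref{zones} to $\{Z^f:f\in F\}$ to get $c$, and put
\[g(i,j)=h_{c(i,j)}(j).\]
Then $g$ agrees with $f$ on $Z^f\cap c^{-1}\{\xi_f\}$, a set of size $\kappa$.
\end{proof}

Let $A(\mathcal D)$ be the least size of a family $F$ of real functions for which
there is no $g:\mathbb R\longrightarrow\mathbb R$ making all the sums $g+f$
($f\in F$) Darboux. Ciesielski and Miller \cite{CiMi} proved that
$A(\mathcal D)={\mathfrak e}_\con$. Hence:

\begin{conclusion}
If the continuum $\con$ is a successor cardinal, then
$A(\mathcal D)={\mathfrak d}_\con$.
\end{conclusion}

\section{Around $\rk$}

In \ref{zones} we could restrict ourselves to wide sets, because the functions to
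be matched were total. Now we prove the same for arbitrary unbounded sets.

\begin{definition}
\begin{enumerate}
\item A set $S\subseteq\kappa$ {\em splits} $X\in[\kappa]^\kappa$ if
$|X\cap S|=|X\setminus S|=\kappa$. The reaping number $\rk$ is the least size of
a family $\cX\subseteq[\kappa]^\kappa$ such that no single set splits all members
of $\cX$.
\item $\dcl$ is the least size of a family $D\subseteq\kk$ such that for every
$g\in\kk$ there is $f\in D$ with $g(\delta)\le f(\delta)$ for all $\delta$ in
some club.
\end{enumerate}
\end{definition}

Clearly $\kappa<\dcl\le\dk$. We will quote one result, due to Cummings and Shelah
\cite{CuSh}:
\begin{enumerate}
\item[$(\otimes)$] if $\kappa>\beth_\omega$ is regular, then $\dcl=\dk$.
\end{enumerate}
It is needed only when $\kappa$ is strongly inaccessible.

\begin{theorem}
\label{main2}
Let $\kappa$ be regular and uncountable, $\cX\subseteq[\kappa]^\kappa$ and
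$|\cX|<\dk$. Then there is $c\in\kk$ such that $|X\cap c^{-1}\{\xi\}|=\kappa$ for
all $X\in\cX$ and $\xi<\kappa$.
\end{theorem}

As far as we know, it is open whether $\dcl=\dk$ always holds. We go around this
question by giving one argument for the case of equality and another for the case
$\dcl<\dk$. The first is a variant of \ref{zones}. For two pieces, its conclusion
is implicit in \cite{RaSh}.

\begin{proposition}
\label{clubcase}
The conclusion of \ref{main2} holds if $|\cX|<\dcl$.
\end{proposition}

\begin{proof}
By induction on $\xi<\kappa$ we choose $u_\xi\in\kk$ so that $u_\xi(\delta)$ is
non-decreasing in $\xi$. Let $u_0$ be the identity, and at limit stages take
pointwise suprema. Given $u_\xi$, consider the functions
$\delta\mapsto\min(X\setminus u_\xi(\delta))$ for $X\in\cX$. There are fewer than
$\dcl$ of them, so some $u_{\xi+1}\ge u_\xi$ exceeds each of them on a stationary
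set. Thus all the sets
\[S_{X,\xi}=\{\delta<\kappa:X\cap[u_\xi(\delta),u_{\xi+1}(\delta))\ne\emptyset\}\]
are stationary.

Let $E$ be the club of closure points of the function
$\delta\mapsto u_\delta(\delta)$. The intervals $[\delta,u_\delta(\delta))$ for
$\delta\in E$ are pairwise disjoint. Hence so are the intervals
$[u_\xi(\delta),u_{\xi+1}(\delta))$ for $\xi<\delta\in E$. Let $c$ have the value
$\xi$ on $[u_\xi(\delta),u_{\xi+1}(\delta))$ whenever $\xi<\delta\in E$, and the
value $0$ elsewhere. Every $\delta\in E\cap S_{X,\xi}$ above $\xi$ gives a point
$\gamma\in X\setminus\delta$ with $c(\gamma)=\xi$.
\end{proof}

In the other case we obtain finite sets of guesses which are often right. The
decreasing sequence of clubs in the next proof comes from \cite{CuSh}, where it
is used to build a dominating function.

\begin{lemma}
\label{finite}
Assume $\dcl<\dk$. Let $\mathcal Y\subseteq[\kappa]^\kappa$ and
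$|\mathcal Y|<\dk$. Then there is $a:\kappa\longrightarrow[\kappa]^{<\omega}$
such that
\[(\forall Y\in\mathcal Y)(\forall b\in[\kappa]^{<\omega})
(\exists^\kappa i\in Y)(b\subseteq a(i)).\]
\end{lemma}

\begin{proof}
Let $D$ witness the definition of $\dcl$. We may assume that its members are
non-decreasing and that it is closed under the pointwise maximum of two
functions. By \ref{escape} there is $g\in\kk$ which escapes $f\rest Y$ for all
$f\in D$ and $Y\in\mathcal Y$.

By induction on $\xi<\kappa$ we choose a decreasing sequence of clubs $C_\xi$ and
functions $f_\xi\in D$. Let $C_0=C(g)$, and at limit stages take intersections.
Given $C_\xi$, choose $f_\xi\in D$ and a club $C_{\xi+1}\subseteq C_\xi$ such
that
\begin{enumerate}
\item[$(*)$] $\min(C_\xi\setminus(\delta+1))\le f_\xi(\delta)$ for all
$\delta\in C_{\xi+1}$.
\end{enumerate}
Put
\[a(i)=\{\xi<\kappa:\min(C_{\xi+1})\le i\ \ \&\ \ f_\xi(i)<g(i)\}.\]

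\begin{claim}
Each $a(i)$ is finite.
\end{claim}

\noindent{\em Proof of the claim:}\quad For $\xi\in a(i)$ let
$\delta_\xi=\max(C_\xi\cap(i+1))$ and let $\beta_\xi$ be the next element of
$C_\xi$. Then $i<\beta_\xi\in C(g)$, so $g(i)<\beta_\xi$. If we had
$\delta_\xi\in C_{\xi+1}$, then $(*)$ would give
\[g(i)<\beta_\xi\le f_\xi(\delta_\xi)\le f_\xi(i),\]
contrary to $\xi\in a(i)$. So $\delta_\xi\notin C_{\xi+1}$. Now let $\xi<\zeta$
be in $a(i)$. Then $\delta_\zeta\le\delta_\xi$ and $\delta_\zeta\in C_{\xi+1}$,
whence $\delta_\zeta<\delta_\xi$. As there is no infinite decreasing sequence of
ordinals, the claim follows.
\medskip

Finally, let $Y\in\mathcal Y$ and let $b\subseteq\kappa$ be finite and nonempty.
The function $f=\max_{\xi\in b}f_\xi$ is in $D$, so $f(i)<g(i)$ for $\kappa$ many
$i\in Y$. All sufficiently large such $i$ satisfy $b\subseteq a(i)$.
\end{proof}

\begin{lemma}
\label{intervals}
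Let $|\cX|<\dk$, and for each $X\in\cX$ let $A_X\subseteq[\kappa]^\kappa$ have
size less than $\kappa$. Then there is a partition $\langle J_i:i<\kappa\rangle$
of $\kappa$ into bounded intervals such that for each $X\in\cX$ the set
\[Y_X=\{i<\kappa:J_i\mbox{ meets every member of }A_X\}\]
has size $\kappa$.
\end{lemma}

\begin{proof}
Let $p_X(\gamma)=\sup\{\min(B\setminus\gamma):B\in A_X\}$, and let $g$ escape all
the functions $p_X$. Enumerate $C(g)$ increasingly as
$\langle\delta_i:i<\kappa\rangle$ and put $J_i=[\delta_i,\delta_{i+1})$. If
$\gamma\in J_i$ and $p_X(\gamma)<g(\gamma)$, then $p_X(\gamma)<\delta_{i+1}$, so
$i\in Y_X$. There are $\kappa$ many $\gamma$ with $p_X(\gamma)<g(\gamma)$, and
they lie in $\kappa$ many intervals.
\end{proof}

The next proposition is the main step. We view $\kappa$ as a subset of a Cantor
cube and use \ref{finite} twice. The first use guesses finitely many points, one
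of which is a condensation point of $X$. The second guesses neighborhoods of these
points which are too small to cover $X$. In between we freeze the number of
guesses by the pigeonhole argument of \ref{graphs}.

\begin{proposition}
\label{split}
Assume that $\dcl<\dk$ and that $\kappa\le2^\theta$ for some infinite
$\theta<\kappa$. If $\cX\subseteq[\kappa]^\kappa$ and $|\cX|<\dk$, then one set
splits all members of $\cX$.
\end{proposition}

\begin{proof}
Fix pairwise distinct $\eta_\gamma\in{}^\theta2$ for $\gamma<\kappa$. For
$\zeta<\kappa$ and $b\in[\theta]^{<\omega}$ let
\[N(\zeta,b)=\{\gamma<\kappa:\eta_\gamma\rest b=\eta_\zeta\rest b\}.\]
There are at most $\theta$ different sets of this form. For $X\in\cX$ put
\[X^*=\{\zeta\in X:(\forall b\in[\theta]^{<\omega})(|X\cap N(\zeta,b)|=\kappa)\}.\]
The set $X\setminus X^*$ is covered by at most $\theta$ sets of size less than
$\kappa$, so $|X^*|=\kappa$. The family
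\[A_X=\{X\cap N(\zeta,b):\zeta\in X^*,\ b\in[\theta]^{<\omega}\}\]
has at most $\theta$ members. Let $\langle J_i:i<\kappa\rangle$ and the sets
$Y_X$ be given by \ref{intervals}.

Apply \ref{finite} to $\{Y_X:X\in\cX\}$ to get a function $a$. For each
$X\in\cX$ pick $\zeta_X\in X^*$. Then $\zeta_X\in a(i)$ for $\kappa$ many
$i\in Y_X$. Since $\kappa$ is regular and uncountable, there is $k_X<\omega$ such
that
\[Y'_X=\{i\in Y_X:\zeta_X\in a(i)\ \ \&\ \ |a(i)|=k_X\}\]
has size $\kappa$. Apply \ref{finite} again, now to $\{Y'_X:X\in\cX\}$, to get a
function $a'$. Put $b(i)=a'(i)\cap\theta$ and
\[S=\bigcup_{i<\kappa}\Big(J_i\cap\bigcup_{\zeta\in a(i)}N(\zeta,b(i))\Big).\]

We show that $S$ splits a given $X\in\cX$. Choose $W\subseteq X^*$ of size
$k_X+1$, and a finite $b_X\subseteq\theta$ such that the restrictions
$\eta_\zeta\rest b_X$ for $\zeta\in W$ are pairwise distinct. There are $\kappa$
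many $i\in Y'_X$ with $b_X\subseteq b(i)$. It is enough to check that for each
such $i$ the interval $J_i$ meets both $X\cap S$ and $X\setminus S$.

As $i\in Y_X$, the set $J_i\cap X\cap N(\zeta_X,b(i))$ is nonempty. As
$\zeta_X\in a(i)$, it is included in $S$.

On the other hand, the members of $W$ have $k_X+1$ different restrictions to
$b(i)$, while $|a(i)|=k_X$. So for some $\zeta^*\in W$ we have
$\eta_{\zeta^*}\rest b(i)\ne\eta_\zeta\rest b(i)$ for all $\zeta\in a(i)$. The
set $J_i\cap X\cap N(\zeta^*,b(i))$ is then disjoint from $S$, and it is nonempty
because $i\in Y_X$ and $\zeta^*\in X^*$.
\end{proof}

\begin{proof}[Proof of \ref{main2}]
If $\dcl=\dk$, use \ref{clubcase}. So assume $\dcl<\dk$. By $(\otimes)$, $\kappa$
is not strongly inaccessible. Hence $\kappa\le2^\theta$ for some infinite
$\theta<\kappa$, and \ref{split} applies.

By induction on $n<\omega$ we choose pairwise disjoint sets $T_n\subseteq\kappa$
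such that, for every $X\in\cX$, both $X\cap T_n$ and
$X\setminus\bigcup_{m\le n}T_m$ have size $\kappa$. At stage $n$ take a set $S$
which splits all the sets $X\setminus\bigcup_{m<n}T_m$, and let
$T_n=S\setminus\bigcup_{m<n}T_m$.

Apply \ref{intervals} to the families $A_X=\{X\cap T_n:n<\omega\}$ to get
$\langle J_i:i<\kappa\rangle$ and the sets $Y_X$. Then apply \ref{finite} to
$\{Y_X:X\in\cX\}$ to get $a$, and enumerate $a(i)$ as
$\{\xi_{i,n}:n<|a(i)|\}$. Let $c$ have the value $\xi_{i,n}$ on $J_i\cap T_n$ for
$n<|a(i)|$, and the value $0$ elsewhere.

Let $X\in\cX$ and $\xi<\kappa$. For $\kappa$ many $i\in Y_X$ there is $n$ with
$\xi=\xi_{i,n}$. For each of them $X\cap J_i\cap T_n$ is nonempty, and $c$ has
the value $\xi$ on it.
\end{proof}

The set $c^{-1}\{0\}$ splits every member of $\cX$. This answers the question of
Raghavan and Shelah.

\begin{conclusion}
\label{reap}
$\dk\le\rk$ for every regular uncountable $\kappa$. In particular
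${\mathfrak d}_{\aleph_1}\le{\mathfrak r}_{\aleph_1}$, and no uniform ultrafilter
on $\aleph_1$ is generated by fewer than ${\mathfrak d}_{\aleph_1}$ sets.
\end{conclusion}

\begin{remark}
Uncountability cannot be dropped, since ${\mathfrak r}<{\mathfrak d}$ holds in
the Miller model (see Blass \cite{Bl}).
\end{remark}

\section{Merging $\kappa$ functions}

Theorem \ref{main2} allows us to merge any $\kappa$ functions into one, keeping
the matches with fewer than $\dk$ partial functions.

\begin{proposition}
\label{merge}
Let $P$ be a family of fewer than $\dk$ partial functions, and let
$\{g_\xi:\xi<\kappa\}\subseteq\kk$. If every member of $P$ is matched by some
$g_\xi$, then one function matches all members of $P$.
\end{proposition}

\begin{proof}
For $p\in P$ choose $\xi_p$ such that
$X_p=\{i\in\dom(p):p(i)=g_{\xi_p}(i)\}$ has size $\kappa$. Let $c$ be given by
\ref{main2} for $\{X_p:p\in P\}$, and put $g(i)=g_{c(i)}(i)$. Then $g$ agrees
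with $p$ on $X_p\cap c^{-1}\{\xi_p\}$.
\end{proof}

For an uncountable cardinal $\kappa$, regular or not, define $\ek$ as before and
let
\[\eks=\min\{|F|:F\subseteq\kk\ \&\ (\forall G\in[\kk]^\kappa)(\exists f\in F)
(\forall g\in G)(\forall^\kappa i)(f(i)\ne g(i))\}.\]
One half of Ciesielski's \cite[Problem 9]{Ci97} asks when
${\mathfrak e}_\con={\mathfrak e}^*_\con$. The equality $\ek=\eks$ was known for
$\kappa=\kappa^{<\kappa}$ (Ciesielski and Jordan; see \cite[2.2(1)]{Sh675}). For
singular $\kappa$, Shelah \cite[2.2(4)]{Sh675} proved that $\ek=\eks=\kappa^+$.

\begin{conclusion}
\begin{enumerate}
\item If $\kappa$ is a successor, then any fewer than $\dk$ partial functions are
matched by a single function.
\item $\ek=\eks$ for every uncountable cardinal $\kappa$. In particular
${\mathfrak e}_\con={\mathfrak e}^*_\con$ is a theorem of ZFC.
\end{enumerate}
\end{conclusion}

\begin{proof}
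1) Combine \ref{escape}, \ref{graphs} and \ref{merge}.

2) By the result of Shelah just quoted we may assume that $\kappa$ is regular.
Any $\kappa$ functions are dominated by one, so $\ek\le\eks\le\dk$. Let
$F\subseteq\kk$ and $|F|<\eks$. Then there is $G\in[\kk]^\kappa$ such that every
member of $F$ is matched by some member of $G$. By \ref{merge} one function
matches all members of $F$. Hence $\eks\le\ek$.
\end{proof}

\end{document}
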